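\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\Esp}{E_{\rm sp}}
\newcommand{\Emix}{E_{\rm mix}}
\newcommand{\Esym}{E_{\rm sym}}
\newcommand{\Rcr}{R_{\rm cr}}

\begin{document}

\title{The High-Rate Reliability Function of the Arbitrarily Varying Channel under Deterministic Coding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The best error exponent of the arbitrarily varying channel (AVC) is known above a critical rate when the encoder and the decoder share a secret random key. We study deterministic codes, which the jammer knows completely, under the average error criterion. A decoding metric, with the jamming strategy as the unknown parameter, is applied to pairs of codewords. It yields a single-letter achievable exponent for every finite AVC, with or without a state constraint. Our main result is that, if no capacity-achieving input distribution is symmetrizable, then deterministic codes attain the random coding exponent on a whole interval of rates ending at capacity. This determines the reliability function on the part of the interval above the critical rate, which is nonempty, for example, when all transition probabilities are positive. We show that the symmetrizability condition cannot be dropped: an AVC may have the same capacity with and without a key, and yet lose exponent at all rates near capacity. Finally, for a binary overwriting channel, we find the reliability function over a much wider range, on part of which it is constant.\\

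\noindent{\bf Index Terms:} arbitrarily varying channel, reliability function, deterministic codes, competitive minimax, symmetrizability, sphere-packing bound, universal decoding.
\end{abstract}

\section{Introduction}

A receiver exposed to jamming faces a channel whose law may change from letter to letter, at the choice of an opponent who knows the code. The AVC is the standard model of this situation. One would like to know how fast its error probability can decay, and whether the best decay requires a secret key.

Blackwell, Breiman and Thomasian \cite{BBT} introduced the AVC and found its capacity for random codes, i.e., codes selected by a key hidden from the jammer. Error exponents for such codes were obtained by Stiglitz \cite{St} and Ericson \cite{Er}. Hughes and Thomas \cite{HT} gave random coding and sphere-packing bounds, also under constraints, which coincide above a critical rate.

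Less is known about deterministic codes. Ahlswede \cite{Ah} showed that, without constraints, their capacity is either zero or equal to that of random codes. His method sends a short key in a prefix. Preserving an exponent in this way calls for a key of positive rate, and the prefix then occupies a positive fraction of the block. Ericson \cite{Er} showed that a symmetrizable AVC has zero capacity. Csisz\'ar and Narayan \cite{CN} proved the converse statement and treated constraints; their error probability decays exponentially, but with an unspecified exponent. The work closest to ours is that of Kosut and Kliewer \cite{KK}, who bounded the dispersion for deterministic codes and determined it for many AVC's. That result concerns a fixed error probability. We know of no earlier general determination of the error exponent of deterministic codes on any interval of rates below capacity. See \cite{LN} for a survey of the model.

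Our decoding metric resembles one used in universal decoding. In the competitive minimax approach of Feder and Merhav \cite{FM}, the log-likelihood under each value of the unknown parameter is shifted by a bias, of the size of an error exponent, before it is maximized. Akirav and Merhav \cite{AM} analyzed this metric by the method of types, and found the fraction of the optimum exponent that it guarantees over a family of memoryless channels. These results, like the recent ones in \cite{EF}, concern channels that are not adapted to the codebook.

The main contribution of this paper is to treat a jammer who can adapt to the codebook, and to determine the reliability function at high rates. In each comparison of two codewords, the unknown parameter ranges over two kinds of strategies: those that ignore the codebook, and those that imitate the competing codeword. Our metric then leads to three exponents. One is the random coding exponent. Another vanishes exactly when the input distribution is symmetrizable. The third measures the confusion between the two kinds of strategies, and the central step is to show that it stays positive up to capacity, for every AVC. The use of pairwise comparisons, and of codebooks that are typical with respect to all state sequences at once, is taken from \cite{CK81,CN}.

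Section 2 defines the problem, and Section 3 states and discusses the results. The achievable exponent is proved in Section 4. Section 5 treats the binary example. Section 6 proves the results on rates near capacity. Three auxiliary lemmas are proved in the Appendix.

\section{Notation and Problem Definition}

Capital letters denote random variables, and boldface letters denote vectors of length $n$. All alphabets are finite, logarithms are natural, and $|t|^+=\max\{t,0\}$. The binary entropy and divergence are written $h(\cdot)$ and $d(\cdot\|\cdot)$. The mutual information of a channel $V$ with input distribution $P$ is $I(P,V)$. We write $T_{XY}$ for the set of pairs of vectors of joint type $P_{XY}$, and similarly for longer tuples. We use freely that there are polynomially many types, and that the size of a conditional type class is the exponential of $n$ times the conditional entropy, up to a polynomial factor \cite{CK}.

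An AVC is a transition law $W(y|x,s)$, with input $x\in\calX$, state $s\in\calS$ and output $y\in\calY$. It acts by $W^n(\by|\bx,\bs)=\prod_t W(y_t|x_t,s_t)$. A cost $l(s)\ge0$, with $\min_s l(s)=0$, and a level $\Lambda>0$ are given. A state sequence is {\em permitted} if $\sum_t l(s_t)\le n\Lambda$. A distribution that involves $S$ is permitted if the mean of $l(S)$ is at most $\Lambda$. The case of no state constraint is $\Lambda\ge\max_s l(s)$.

For a state distribution $Q$ and a channel $U$ from $\calX$ to $\calS$, let
\[
W_Q(y|x)=\sum_s Q(s)W(y|x,s),\qquad W_U(y|x,x')=\sum_s U(s|x')W(y|x,s).
\]
The notation $P\times Q\times W$ stands for $P(x)Q(s)W(y|x,s)$, and $P\times P_{X'S}\times W$ stands for $P(x)P_{X'S}(x',s)W(y|x,s)$.

An input distribution $P$ is {\em symmetrizable} if there is a $U$ with $\sum_{x',s}P(x')U(s|x')l(s)\le\Lambda$ such that
\begin{equation}\label{sym}
W_U(\cdot|x,x')=W_U(\cdot|x',x)\quad\mbox{for all $x,x'$ in the support of $P$.}
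\end{equation}

Fix a nonempty closed set $\calP$ of input distributions. It may consist of all distributions, of those that meet an input constraint, or of a single one. A deterministic code of rate $R>0$ has $M=\lceil e^{nR}\rceil$ codewords $\bx_1,\ldots,\bx_M$ and disjoint decoding sets $\Omega_1,\ldots,\Omega_M$. In a sequence of codes, the largest distance from the type of a codeword to $\calP$ is required to tend to zero. The error probability is
\[
P_e=\max_{\bs\ {\rm permitted}}\ \frac1M\sum_{i=1}^M W^n(\Omega_i^c|\bx_i,\bs).
\]
The {\em reliability function} $E(R)$ is the supremum of $\liminf_n(-\frac1n\ln P_e)$ over such sequences.

We next recall the benchmark. Let
\[
I^*(P)=\min_{Q\ {\rm permitted}}I(P,W_Q),\qquad C=\max_{P\in\calP}I^*(P).
\]
A maximizer is called {\em capacity-achieving}. For a joint distribution $P_{XY}$, define
\begin{equation}\label{a}
a(X,Y)=\min D(P_{XSY}\|P_X\times P_S\times W),
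\end{equation}
where the minimum is over the permitted extensions $P_{XSY}$ of $P_{XY}$. The random coding and sphere-packing exponents are
\begin{align*}
E_r(R,P)&=\min_{P_{XY}:\,P_X=P}\left\{a(X,Y)+|I(X;Y)-R|^+\right\},\\
\Esp(R,P)&=\min_{P_{XY}:\,P_X=P,\ I(X;Y)\le R}a(X,Y).
\end{align*}
Their suprema over $P\in\calP$ are $E_r(R)$ and $\Esp(R)$. The critical rate $\Rcr$ is the least $R'\in[0,C]$ such that $E_r=\Esp$ on $(R',C)$. Above $\Rcr$, this common value is the best exponent of codes with a key \cite{HT}; our proofs do not use this fact.

Note that $a(X,Y)=0$ if and only if $P_{Y|X}=W_Q$ on the support of $P_X$ for a permitted $Q$. Consequently $\Esp(R,P)=0$ for $R\ge I^*(P)$, $E_r(R,P)>0$ for $R<I^*(P)$, and
\begin{equation}\label{small}
E_r(R,P)\le|I^*(P)-R|^+.
\end{equation}
The following two facts are standard in form. They are proved in Sections A.1 and A.2.

\begin{lemma}\label{sp}
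Every sequence of codes of rate $R$ has a subsequence along which the most frequent codeword type converges to some $P\in\calP$. Along it, for every $\delta\in(0,R)$,
\[
\limsup\left(-\tfrac1n\ln P_e\right)\le\Esp(R-\delta,P).
\]
\end{lemma}

\begin{lemma}\label{crit}
If $W(y|x,s)\ge w>0$ for all $x,s,y$, and $E_r(R,P)<w^2R^2/2$, then $E_r(R,P)=\Esp(R,P)$. In particular, $\Rcr<C$ whenever $W$ is positive and $C>0$.
\end{lemma}

In competitive minimax terms, we seek the fraction $\xi^*(R)=E(R)/\Esp(R)$ of the benchmark that can be guaranteed without a key.

\section{Statement of Results}

\subsection{The decoder and its exponent}

Consider a joint distribution $P_{XX'Y}$ with $P_X=P_{X'}$. Here $X$ represents a candidate for the transmitted codeword, and $X'$ a competitor. Define
\begin{align}
r(X,X',Y)&=a(X,Y)+|I(X';XY)-R|^+,\label{r}\\
b(X,X',Y)&=\min D(P_{XX'SY}\|P_X\times P_{X'S}\times W),\label{b}\\
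c(X,X',Y)&=\min\{r(X,X',Y),\,b(X,X',Y)\},\label{c}
\end{align}
where the minimum in (\ref{b}) is over the permitted extensions of $P_{XX'Y}$. For vectors, $c(\bx,\bx',\by)$ is the value of $c$ at their joint type. The decoder is
\begin{equation}\label{dec}
\Omega_i=\{\by:\ c(\bx_i,\bx_j,\by)<c(\bx_j,\bx_i,\by)\ \mbox{ for all }j\ne i\}.
\end{equation}
These sets are disjoint. Finally, with all minima taken over $P_{XX'Y}$ such that $P_X=P_{X'}=P$, let
\begin{align*}
E^*(R,P)&=\min\ \max\{c(X,X',Y),\,c(X',X,Y)\},\\
\Emix(R,P)&=\min\ \max\{b(X,X',Y),\,r(X',X,Y)\},\\
\Esym(P)&=\min\ \max\{b(X,X',Y),\,b(X',X,Y)\}.
\end{align*}
Divergence is jointly lower semicontinuous, and all the constraints are closed conditions on compact sets. Hence these minima are attained, and the functions just defined are lower semicontinuous in all their arguments.

\begin{theorem}\label{t1}
For every AVC, every $P\in\calP$ and every $R>0$, there is a sequence of deterministic codes of rate $R$, with the decoder (\ref{dec}), such that
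\begin{equation}\label{ach}
\liminf_{n\to\infty}\left(-\tfrac1n\ln P_e\right)\ge\min\{R,\,E^*(R,P)\}.
\end{equation}
Moreover,
\begin{equation}\label{three}
E^*(R,P)\ge\min\{E_r(R,P),\ \Emix(R,P),\ \Esym(P)\}.
\end{equation}
\end{theorem}
Theorem \ref{t1} is proved in Section 4.

The connection with \cite{FM,AM} is most visible when there is no state constraint. Minimizing over the extensions in (\ref{a}) and (\ref{b}) then shows that $c(\bx_i,\bx_j,\by)$ equals $2H(X)-H(X,X',Y)$, which is symmetric in $i$ and $j$, minus
\[
\max\left\{\max_Q\frac1n\ln W_Q^n(\by|\bx_i)+\min\{R,I(X';XY)\},\ \ \max_U\frac1n\ln W_U^n(\by|\bx_i,\bx_j)\right\}.
\]
This is a log-likelihood plus a parameter-dependent bias, maximized over the parameter. The bias reflects the fact that an indifferent jammer has $e^{nR}$ chances to be helped by some codeword, whereas an imitating jammer must commit to a few.

\subsection{Rates near capacity}

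Our main result is the following.

\begin{theorem}\label{t2}
Suppose that no capacity-achieving $P\in\calP$ is symmetrizable. Then $C>0$, and there is $R_1<C$ such that $E(R)\ge E_r(R)$ for all $R\in(R_1,C)$. Consequently,
\[
E(R)=\Esp(R),\qquad \max\{R_1,\Rcr\}<R<C.
\]
\end{theorem}
The proof is in Section 6.

Thus $\xi^*(R)=1$ on this interval, and a key of any length is useless there. No uniqueness of the optimal input or of the worst channel is assumed. The interval is nonempty whenever $\Rcr<C$, and in particular for positive $W$. The following cases are covered.
\begin{enumerate}
\item Unconstrained AVC's of positive deterministic-code capacity whose capacity-achieving inputs have full support. Such an AVC is not symmetrizable \cite{Er}. This includes every binary-input AVC of positive deterministic-code capacity.
\item The channel $Y=X\oplus S\oplus Z$, with $Z$ a Bernoulli noise of parameter in $(0,\frac12)$ and a jammer that flips at most a fraction $\Lambda<\frac12$ of the bits. The uniform input is the only capacity-achieving one, and symmetrizing it costs $\frac12$.
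\item Codes of any fixed nonsymmetrizable composition $P$, by taking $\calP=\{P\}$.
\end{enumerate}

For capacity, it suffices that the AVC as a whole be nonsymmetrizable \cite{CN}. For the exponent, what matters is the set of letters that the optimal input actually uses.

\begin{theorem}\label{t3}
Assume no constraints on inputs or states, $W\ge w>0$, and $C>0$. Suppose that the capacity-achieving input $P^*$ is unique and symmetrizable. Suppose also that the unused letters are strictly suboptimal: for every $Q$ with $I(P^*,W_Q)=C$ and every $x$ outside the support of $P^*$,
\begin{equation}\label{strict}
D\Bigl(W_Q(\cdot|x)\,\Big\|\,\sum_{x'}P^*(x')W_Q(\cdot|x')\Bigr)<C.
\end{equation}
Then, for all $R<C$ sufficiently close to $C$,
\[
\xi^*(R)\le\frac{1}{1+\Esp(R)/(2\ln(1/w))}<1.
\]
\end{theorem}
This is also proved in Section 6.

The hypotheses of Theorem \ref{t3} are compatible with a deterministic-code capacity equal to $C$. Take $x,s\in\{0,1\}$, with output $x+s$ replaced by a uniform symbol of $\{0,1,2\}$ with a small probability. Let $q$ be the output law under uniform $x$ and $s$, and add a third input whose output law is $q$ in both states. Then $P^*$ is uniform on $\{0,1\}$ and is symmetrized by $s=x'$. The worst $Q$ is uniform, and the divergence in (\ref{strict}) is zero. The whole AVC is not symmetrizable, since no mixture of states makes input $0$ produce $q$.

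\subsection{Lower rates}

Farther from capacity, imitation can dominate even under the hypothesis of Theorem \ref{t2}. Consider the unconstrained binary AVC in which $Y=S$ with probability $\beta\in(0,\frac12)$, and $Y=X$ otherwise. Let $E_r^{\rm B}$ and $\Esp^{\rm B}$ be the exponents of the binary symmetric channel (BSC) with crossover probability $p=\beta/2$, and put
\[
z=2\sqrt{\beta(1-\beta)},\qquad E_\beta=\ln\frac{2}{1+z}.
\]

\begin{theorem}\label{t4}
For this channel and every $R>E_\beta$,
\[
\min\{E_r^{\rm B}(R),E_\beta\}\le E(R)\le\min\{\Esp^{\rm B}(R),E_\beta\}.
\]
\end{theorem}
The proof is in Section 5. The bounds coincide above the critical rate of the BSC, and also wherever $E_r^{\rm B}(R)\ge E_\beta$. For $\beta=0.4$ we have $E_\beta\approx0.010$ and $C\approx0.193$. The critical rate is about $0.057$, and the BSC exponent there is about $0.049$. Hence $E(R)$ is determined for all $R\in(E_\beta,C)$.

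We do not determine $E(R)$ at low rates in general, nor its exact value when a capacity-achieving input is symmetrizable. If $\Rcr=C$, Theorem \ref{t2} gives only the lower bound $E_r(R)$.

\section{Proof of Theorem 1}

Choose $n$-types $P_n\to P$. We need a codebook that behaves like a random one for all state sequences simultaneously. The next lemma is a variant of \cite[Lemma 3]{CN}, and is proved in Section A.3.

\begin{lemma}\label{book}
There are $\epsilon_n\to0$ and, for all large $n$, codewords $\bx_1,\ldots,\bx_M$ of type $P_n$ with the following properties.
\begin{enumerate}
\item For every vector $\bz$ in $\calS^n$ or in $(\calX\times\calS)^n$, and every joint type $P_{XZ}$,
\[
|\{i:(\bx_i,\bz)\in T_{XZ}\}|\le\exp\{n(|R-I(X;Z)|^++\epsilon_n)\}.
\]
\item For every $\bs$ and every joint type $P_{XX'S}$, any family of ordered pairs $(i,j)$ with $(\bx_i,\bx_j,\bs)\in T_{XX'S}$, in which no index appears twice, has at most
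\[
\exp\{n(|2R-I(X;S)-I(X';XS)|^++\epsilon_n)\}
\]
members.
\end{enumerate}
\end{lemma}

Fix a permitted $\bs$ and a joint type $P_{XX'SY}$ with $P_X=P_{X'}=P_n$, whose $S$-marginal is the type of $\bs$. Let
\[
\pi=\frac1M\sum_i W^n\bigl(\{\by:\ (\bx_i,\bx_j,\bs,\by)\in T_{XX'SY}\mbox{ for some }j\ne i\}\,\big|\,\bx_i,\bs\bigr).
\]
We will show that
\begin{equation}\label{key}
\pi\le4\exp\bigl\{-n\bigl(\min\{R,\,c(X,X',Y)\}-2\epsilon_n\bigr)\bigr\}.
\end{equation}
Write
\begin{align*}
D_1&=D(P_{XSY}\|P_{XS}\times W),\\
D_2&=D(P_{XX'SY}\|P_{XX'S}\times W)=D_1+I(X';Y|XS),\\
J&=I(X;S)+I(X';XS)=I(X';S)+I(X;X'S).
\end{align*}

First, ignore the competitor. Given $(\bx_i,\bs)\in T_{XS}$, the conditional type class of $Y$ has probability at most $e^{-nD_1}$. Property 1 therefore gives
\begin{equation}\label{first}
\pi\le\exp\{-n(\min\{R,I(X;S)\}+D_1-\epsilon_n)\}.
\end{equation}
This proves (\ref{key}) if $I(X;S)\ge R$. From now on, assume $I(X;S)<R$.

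Next, let $N$ be the number of ordered pairs $(i,j)$, $i\ne j$, with $(\bx_i,\bx_j,\bs)\in T_{XX'S}$. We claim that
\begin{equation}\label{N}
N\le4\exp\bigl\{n\bigl(\max\{2R-J,\ R-I(X;X'S),\ 0\}+2\epsilon_n\bigr)\bigr\}.
\end{equation}
There are three cases.
\begin{itemize}
\item If $I(X';XS)\le R$, count $i$ by Property 1 with $\bz=\bs$, and then $j$ with $\bz=(\bx_i,\bs)$. This gives $N\le e^{n(2R-J+2\epsilon_n)}$.
\item If $I(X;X'S)\le R$, count $j$ first and then $i$. Apart from $2\epsilon_n$, the exponent is
\[
|R-I(X';S)|^++R-I(X;X'S)=\max\{2R-J,\ R-I(X;X'S)\}.
\]
\item Otherwise, Property 1 shows that each index belongs to at most $2e^{n\epsilon_n}$ of the pairs. Take a maximal family of pairs in which no index appears twice, and let $k$ be its size. Every pair contains one of its $2k$ indices, so $N\le4ke^{n\epsilon_n}$. Property 2 gives $k\le e^{n(|2R-J|^++\epsilon_n)}$.
\end{itemize}
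Each pair contributes at most $e^{-nD_2}/M$ to $\pi$. Thus (\ref{N}) yields
\begin{equation}\label{second}
\pi\le4\exp\bigl\{-n\bigl(D_2+\min\{J-R,\ I(X;X'S),\ R\}-2\epsilon_n\bigr)\bigr\}.
\end{equation}

If the minimum in (\ref{second}) is $R$, then (\ref{key}) holds. If it is $I(X;X'S)$, then (\ref{key}) follows from
\[
D_2+I(X;X'S)=D(P_{XX'SY}\|P_n\times P_{X'S}\times W)\ge b(X,X',Y).
\]
If it is $J-R$, we take the better of (\ref{first}) and (\ref{second}). The resulting exponent is
\begin{align*}
\max\{I(X;S)+D_1,\ D_2+J-R\}
&\stackrel{(a)}{=}I(X;S)+D_1+|I(X';XSY)-R|^+\\
&\stackrel{(b)}{\ge}a(X,Y)+|I(X';XY)-R|^+\\
&=r(X,X',Y).
\end{align*}
Step $(a)$ is the chain rule $I(X';XS)+I(X';Y|XS)=I(X';XSY)$. Step $(b)$ uses $I(X;S)+D_1=D(P_{XSY}\|P_n\times P_S\times W)$ and the fact that $\bs$ is permitted. This completes the proof of (\ref{key}).

If message $i$ is decoded incorrectly, then some $j\ne i$ satisfies $c(\bx_i,\bx_j,\by)\ge c(\bx_j,\bx_i,\by)$. For the corresponding joint type,
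\[
c(X,X',Y)=\max\{c(X,X',Y),c(X',X,Y)\}\ge E^*(R,P_n).
\]
Summing (\ref{key}) over these types gives
\[
P_e\le\exp\{-n\min\{R,E^*(R,P_n)\}+o(n)\},
\]
because the bound is uniform in $\bs$. Lower semicontinuity of $E^*$ now gives (\ref{ach}).

To prove (\ref{three}), note that each of the two values of $c$ in the definition of $E^*$ is either an $r$ or a $b$. If both are $b$, their maximum is at least $\Esym(P)$. If exactly one is $b$, it is at least $\Emix(R,P)$. If both are $r$, assume by symmetry that $I(X';Y)\ge I(X;Y)$. Then
\[
r(X,X',Y)\ge a(X,Y)+|I(X;Y)-R|^+\ge E_r(R,P).
\]
This completes the proof.

\section{Example: the Overwriting Channel}

In this section we prove Theorem \ref{t4}.

For the lower bound, apply Theorem \ref{t1} with $P$ uniform. Given $P_{XX'Y}$, let $\delta=\Pr\{X\ne Y\}$ and $\delta'=\Pr\{X'\ne Y\}$. By symmetry, we may assume $\delta'\le\delta$. It suffices to show that
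\[
r(X,X',Y)\ge E_r^{\rm B}(R)\quad\mbox{and}\quad b(X,X',Y)\ge E_\beta.
\]

Under $P\times P_S\times W$, the event $X\ne Y$ has probability $p$, whatever $P_S$ is. Data processing gives $a(X,Y)\ge d(\delta\|p)$. If $\delta\le\frac12$, Fano's inequality gives $I(X';XY)\ge\ln2-h(\delta)$. If $\delta>\frac12$, then $a(X,Y)\ge d(\frac12\|p)$. In either case,
\[
r(X,X',Y)\ge\min_{0\le u\le1/2}\left\{d(u\|p)+|\ln2-h(u)-R|^+\right\}=E_r^{\rm B}(R).
\]

Now let
\[
Z=1\{X\ne Y\}-1\{X'\ne Y\},\qquad \lambda=\tfrac12\ln\tfrac{1-\beta}{\beta}>0.
\]
Under $G=P\times P_{X'S}\times W$, we have $X=X'$ with probability $\frac12$, and then $Z=0$. Given $X\ne X'$, $Z$ equals $1$ with probability at most $\beta$, and $-1$ otherwise. Therefore $\mathbb{E}_Ge^{\lambda Z}\le(1+z)/2$. For any extension $F$ of $P_{XX'Y}$, the variational formula for the divergence gives
\[
D(F\|G)\ge\lambda(\delta-\delta')-\ln\mathbb{E}_Ge^{\lambda Z}\ge E_\beta.
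\]
Since $R>E_\beta$, the lower bound follows from (\ref{ach}).

For the upper bound, a jammer who uses independent uniform states creates the BSC. Hence $E(R)\le\Esp^{\rm B}(R)$ by \cite{SGB}.

For the other term we use the symmetrization attack \cite{Er}, in a form that will serve again in Section 6. Consider any AVC without a state constraint, and any set $\mathcal{M}$ of $M'$ messages. The jammer draws $j$ uniformly from $\mathcal{M}$ and passes $\bx_j$ through a memoryless channel $U$. Since $\Omega_i^c\cup\Omega_j^c=\calY^n$ for $i\ne j$, pairing the terms $(i,j)$ and $(j,i)$ gives
\begin{equation}\label{attack}
P_e\ge\frac1{2MM'}\sum_{\substack{i,j\in\mathcal{M}\\ i\ne j}}\ \sum_{\by}\min\{W_U^n(\by|\bx_i,\bx_j),\ W_U^n(\by|\bx_j,\bx_i)\}.
\end{equation}

Here, take all messages and $\bs=\bx_j$. Let $k=k_{ij}$ be the Hamming distance between $\bx_i$ and $\bx_j$. The two laws in (\ref{attack}) agree where the codewords agree. At each of the other $k$ positions, they give the bit of $\bx_j$ probabilities $\beta$ and $1-\beta$. Keep only the outputs that match $\bx_j$ in exactly $\lfloor k/2\rfloor$ of these positions. The inner sum is then at least
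\[
\binom{k}{\lfloor k/2\rfloor}\beta^{\lceil k/2\rceil}(1-\beta)^{\lfloor k/2\rfloor}\ge\frac{\sqrt\beta}{n+1}\,z^k.
\]
Moreover, the usual character expansion gives
\[
\sum_{i,j}z^{k_{ij}}=\sum_{A\subseteq\{1,\ldots,n\}}\Bigl(\frac{1+z}2\Bigr)^{n-|A|}\Bigl(\frac{1-z}2\Bigr)^{|A|}\Bigl(\sum_i(-1)^{\sum_{t\in A}x_{it}}\Bigr)^2\ge M^2e^{-nE_\beta},
\]
where the inequality keeps only $A=\emptyset$. Removing the $M$ diagonal terms, we obtain
\[
P_e\ge\frac{\sqrt\beta}{2(n+1)}\left(e^{-nE_\beta}-\frac1M\right).
\]
For $R>E_\beta$, this gives $E(R)\le E_\beta$.

\section{Proofs of Theorems 2 and 3}

\subsection{Proof of Theorem 2}

The essential point is that $\Emix$ does not vanish at capacity. Informally, an imitated codeword that looks like a legitimate input always helps to decode the true one.

\begin{lemma}\label{mix}
If $I^*(P)>0$, then $\Emix(I^*(P),P)>0$.
\end{lemma}

\noindent{\em Proof.} Suppose not. Then some $P_{XX'Y}$, with $P_X=P_{X'}=P$, satisfies
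\[
b(X,X',Y)=0,\qquad a(X',Y)=0,\qquad I(X;X'Y)\le I^*(P).
\]
The first condition implies that $X$ and $X'$ are independent, and that $F=P_{XY}$ has the form $P(x)W_Q(y|x)$ with $Q$ permitted. The second implies that $G=P_{X'Y}$ has this form too. In particular, $I(X;Y)\ge I^*(P)$. The third condition then forces
\begin{equation}\label{forced}
I(X;Y)=I^*(P),\qquad I(X;X'|Y)=0.
\end{equation}

Let $q=P_Y$. Every mixture $F_t=(1-t)F+tG$ has marginals $P$ and $q$, and again arises from a permitted state distribution. Hence
\[
D(F_t\|P\times q)\ge I^*(P)=D(F\|P\times q),\qquad 0\le t\le1.
\]
We now argue as for an I-projection \cite{Cs}. The right derivative of the left-hand side at $t=0$ equals
\[
\sum_{x,y}(G-F)(x,y)\ln\frac{F(x,y)}{P(x)q(y)},
\]
which is $-\infty$ unless $G$ is supported within the support of $F$. This derivative must be nonnegative. Therefore,
\begin{align*}
I^*(P)&\le\sum_{x,y}G(x,y)\ln\frac{F(x,y)}{P(x)q(y)}\\
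&\stackrel{(a)}{\le}\ln\sum_x\frac1{P(x)}\sum_y\frac{F(x,y)G(x,y)}{q(y)}\\
&\stackrel{(b)}{=}\ln\sum_x\frac{\Pr\{X=x,\,X'=x\}}{P(x)}\ \stackrel{(c)}{=}\ 0.
\end{align*}
The sums are over the supports of $P$ and $q$. Step $(a)$ is Jensen's inequality, $(b)$ is the conditional independence in (\ref{forced}), and $(c)$ is the independence of $X$ and $X'$. This contradicts $I^*(P)>0$. \hfill$\Box$

\medskip
Two further observations are needed.

First, $\Esym(P)=0$ implies that $P$ is symmetrizable. Indeed, there are then $U_1$ and $U_2$, each of mean cost at most $\Lambda$ under $P$, with
\[
P_{XX'Y}(x,x',y)=P(x)P(x')W_{U_1}(y|x,x')=P(x)P(x')W_{U_2}(y|x',x).
\]
Their average $U=(U_1+U_2)/2$ satisfies (\ref{sym}).

Second, $I^*(P)=0$ implies that $P$ is symmetrizable: take $U(\cdot|x')=Q$, where $Q$ attains $I^*(P)$. The hypothesis of the theorem therefore gives $C>0$.

Suppose now that $E(R_k)<E_r(R_k)$ for a sequence $R_k\uparrow C$. Choose $P_k\in\calP$ with $E_r(R_k,P_k)>E(R_k)\ge0$. By (\ref{small}),
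\[
I^*(P_k)>R_k,\qquad E(R_k)<E_r(R_k,P_k)\le C-R_k.
\]
For large $k$, both $R_k$ and $E_r(R_k,P_k)$ exceed $E(R_k)$. Theorem \ref{t1} then forces
\[
\min\{\Emix(R_k,P_k),\ \Esym(P_k)\}\le E(R_k)\to0.
\]
Pass to a subsequence with $P_k\to P\in\calP$. Since $I^*$ is continuous, $I^*(P)=C$. By lower semicontinuity, either $\Emix(C,P)=0$ or $\Esym(P)=0$. The first is excluded by Lemma \ref{mix}, and the second by the hypothesis. This proves the existence of $R_1$.

Finally, for $\Rcr<R<C$ and small $\delta>0$, Lemma \ref{sp} gives
\[
E(R)\le\Esp(R-\delta)=E_r(R-\delta)\le E_r(R)+\delta.
\]
Letting $\delta\to0$ completes the proof.

\subsection{Proof of Theorem 3}

Let $\calX_0$ be the support of $P^*$, and put $\epsilon(P)=1-P(\calX_0)$. We show that a code needs letters outside $\calX_0$ to resist symmetrization, and that using them costs exponent. By Lemma \ref{crit} and (\ref{small}), for $R$ near $C$ the function $\Esp$ is continuous, and $0<\Esp(R)\le C-R$.

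We first claim that, for all $R$ sufficiently close to $C$ and all $P$,
\begin{equation}\label{dilute}
\Esp(R,P)\le(1-\epsilon(P))\,\Esp(R).
\end{equation}
Only $P$ with $I^*(P)>R$ need be considered. As $R\to C$, all such $P$ tend to $P^*$, by uniqueness. Write $P=(1-\epsilon)P'+\epsilon P''$, with $\epsilon=\epsilon(P)$, $P'$ supported in $\calX_0$, and $P''$ supported outside it. The case $\epsilon=0$ is trivial.

Let $F=F_{XSY}$ attain $\Esp(R,P')$. Then
\[
D(F\|P'\times F_S\times W)\le C-R,\qquad I(X;Y)\le R\ \mbox{ under }F.
\]
Every limit point of such distributions, as $R\to C$, is therefore $P^*\times Q\times W$ with $I(P^*,W_Q)=C$. By (\ref{strict}), compactness and the positivity of $W$, for $R$ close enough to $C$ we have
\[
D(W_{F_S}(\cdot|x)\|F_Y)\le R\qquad\mbox{for all }x\notin\calX_0.
\]
Now set
\[
\tilde F=(1-\epsilon)F+\epsilon\,(P''\times F_S\times W).
\]
Its $X$-marginal is $P$, and its $S$-marginal is $F_S$. Its divergence from $P\times F_S\times W$ is $(1-\epsilon)\Esp(R,P')$. Under $\tilde F$,
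\[
I(X;Y)\le\sum_xP(x)D(\tilde F_{Y|X=x}\|F_Y)\le(1-\epsilon)R+\epsilon R=R.
\]
This proves (\ref{dilute}).

Consider any sequence of codes of rate $R$, and let $e=\liminf(-\frac1n\ln P_e)$. Take the subsequence of Lemma \ref{sp}, with most frequent types $P_n\to P$. By that lemma, (\ref{dilute}) and continuity of $\Esp$,
\begin{equation}\label{one}
e\le(1-\epsilon(P))\,\Esp(R).
\end{equation}

Next apply (\ref{attack}) to the messages of type $P_n$, of which there are $M'\ge M/(n+1)^{|\calX|}$. Use the $U$ that symmetrizes $P^*$. Two such codewords both lie in $\calX_0$ at all but at most $2n\epsilon(P_n)$ positions. Where they do, the two single-letter output laws coincide. At each remaining position, the sum of their pointwise minimum is at least $w$. The minimum of two products is at least the product of the minima, so
\[
P_e\ge\frac{M'-1}{2M}\,w^{2n\epsilon(P_n)}.
\]
Hence $e\le2\epsilon(P)\ln(1/w)$. Eliminating $\epsilon(P)$ between this inequality and (\ref{one}) gives
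\[
e\le\frac{\Esp(R)}{1+\Esp(R)/(2\ln(1/w))},
\]
as required.

\section*{A. Appendix}

\subsection*{A.1 Proof of Lemma 1}

The subsequence exists by compactness. Let $P_n\to P$ be the most frequent types, each shared by $M'\ge M/(n+1)^{|\calX|}$ codewords. We may assume $\Esp(R-\delta,P)<\infty$, and let $F=F_{XSY}$ attain it.

We approximate $F$ by joint $n$-types with $X$-marginal $P_n$. For each $x$ with $P(x)>0$, multiply $F(x,\cdot,\cdot)$ by $\min\{1,P_n(x)/P(x)\}$ and round down to multiples of $1/n$. For every $x$, place the remaining mass on a state of zero cost and an output that is possible with that state. These types are permitted, are supported where $W>0$, and converge to $F$. In the rest of the proof, information quantities refer to them.

There are $M'e^{nH(Y|X)+o(n)}$ pairs $(i,\by)$ with $(\bx_i,\by)\in T_{XY}$. At most $e^{nH(Y)}$ of them satisfy $\by\in\Omega_i$. Since $I(X;Y)\le R-\delta/2$ for large $n$, at least half of the pairs are errors.

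Each pair is completed to the joint type by $e^{nH(S|XY)+o(n)}$ state sequences, and for each of these $W^n(\by|\bx_i,\bs)=e^{n\mathbb{E}\ln W(Y|X,S)}$. Averaging the error probability over $\bs$ uniform in $T_S$, we get
\begin{align*}
-\tfrac1n\ln P_e&\le H(S)-H(Y|X)-H(S|XY)-\mathbb{E}\ln W(Y|X,S)+o(1)\\
&=I(X;S)-H(Y|XS)-\mathbb{E}\ln W(Y|X,S)+o(1).
\end{align*}
The last expression converges to $D(F\|P\times F_S\times W)=\Esp(R-\delta,P)$.

\subsection*{A.2 Proof of Lemma 2}

Let $F=F_{XSY}$ attain $E_r(R,P)$. Put $F_0=P\times F_S\times W$ and $D=D(F\|F_0)$, so that $\sqrt{2D}<wR$. Suppose that $I=I(X;Y)>R$ under $F$.

Let $G=P\times F_S\times F_Y$ and $F_t=(1-t)F+tG$. All $F_t$ have the same $X$- and $S$-marginals as $F$. By convexity, $I(X;Y)\le(1-t)I$ under $F_t$. The right derivative of $D(F_t\|F_0)$ at $t=0$ is
\[
\sum G\ln\frac F{F_0}-D\ \stackrel{(a)}{\le}\ \sum\frac G{F_0}(F-F_0)\ \stackrel{(b)}{\le}\ \frac{\sqrt{2D}}w\ <\ I.
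\]
Here $(a)$ uses $\ln u\le u-1$, and $(b)$ uses $G/F_0\le1/w$ and Pinsker's inequality. Thus a small $t>0$ strictly decreases the objective that defines $E_r(R,P)$, a contradiction. Hence $I\le R$, and $\Esp(R,P)\le D=E_r(R,P)$. The reverse inequality always holds.

For the last assertion, (\ref{small}) shows that the hypothesis holds for all $P\in\calP$ once $C-R<w^2R^2/2$.

\subsection*{A.3 Proof of Lemma 3}

Draw the codewords independently and uniformly from the type class of $P_n$. For fixed $\bz$ and $P_{XZ}$, the expected number of indices in Property 1 is at most
\[
\mu=M(n+1)^{|\calX|}e^{-nI(X;Z)}.
\]
For fixed $\bs$ and $P_{XX'S}$, the expected number of ordered pairs of distinct indices of the given type is at most
\[
\mu=M^2(n+1)^{2|\calX|}e^{-n[I(X;S)+I(X';XS)]}.
\]
Events that concern distinct indices, or disjoint pairs of indices, are independent. In both cases, therefore, the probability of finding $k$ such objects is at most $\mu^k/k!\le(e\mu/k)^k$. With $k=\lceil e^2\mu+n^2\rceil$, this is at most $e^{-n^2}$.

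There are only exponentially many vectors and joint types. For large $n$, some codebook thus avoids all these events. The stated bounds follow with $\epsilon_n=O(\ln n/n)$.

\end{document}
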